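\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\TR}{\mathsf{TR}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\XOR}{\mathsf{XOR}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\mcsp}{\textsf{Max-CSP}}
\newcommand{\mcut}{\textsf{Max-CUT}}
\newcommand{\mdcut}{\textsf{Max-DICUT}}
\newcommand{\mksat}{\textsf{Max-$k$SAT}}

\title{A Short Proof of the Optimal Streaming Approximation Ratios\\ for Boolean Max-2CSPs and Max-$k$SAT}
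\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chou, Golovnev, and Velusamy (FOCS 2020) found, for each Boolean \textsf{Max-2CSP}, a ratio $\alpha$ such that one pass and $O(\eps^{-2}\log n)$ bits suffice for an $(\alpha-\eps)$-approximation, whereas an $(\alpha+\eps)$-approximation needs $\Omega(\sqrt n)$ bits. We give a short proof of this theorem that uses only textbook probability.

A single algorithm covers all the problems. It replaces each constraint by an affine function and estimates the maximum of their sum by sampling. A single argument covers all the lower bounds. It follows the relative entropy of the memory state one sample at a time, and gives the bound $\Omega(\eps\sqrt n)$. We need neither $\ell_1$-sketches, nor communication lower bounds, nor any earlier hardness result for \mcut{}. The optimal ratio $\sqrt2/2$ for \mksat{} follows in a few more lines.
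\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of a Boolean \textsf{Max-2CSP} is a list $\Psi$ of constraints on $n$ Boolean variables, each involving at most two of them. Its value $\val_\Psi$ is the largest number of constraints that one assignment satisfies. A streaming algorithm reads the list once, in an adversarial order. It is an \emph{$\alpha$-approximation} if, on every instance, its output lies between $\alpha\cdot\val_\Psi$ and $\val_\Psi$ with probability at least $3/4$.

Chou, Golovnev, and Velusamy~\cite{CGV20} determined the best ratio achievable in small space for every such problem. Their proof rests on three substantial earlier results: the $\ell_1$-sketch~\cite{Ind06,KNW10}, the communication lower bound for Distributional Boolean Hidden Partition~\cite{KKS15}, and the linear-space lower bound for \mcut{}~\cite{KK19}. This paper shows that the theorem can be proved directly, without any of the three.

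\subsection{Our contribution}

A constraint has type $\TR$ (trivial) if it depends on at most one variable. Any other constraint can be written as $u\vee v$, $u\oplus v$, or $u\wedge v$ for literals $u,v$ on distinct variables, and has type $\OR$, $\XOR$, or $\AND$ accordingly. For a set $\cF$ of types, $\mcsp(\cF)$ is the problem whose constraints have types in $\cF$.

\begin{theorem}[\cite{CGV20}]\label{thm:main}
For a nonempty $\cF\subseteq\{\TR,\OR,\XOR,\AND\}$, let $\alpha_\cF$ be the smallest $\alpha_\cG$ among the sets $\cG\subseteq\cF$ in Table~\ref{tab:ratios}. For every $\eps>0$:
\begin{enumerate}
\item $\mcsp(\cF)$ has a streaming $(\alpha_\cF-\eps)$-approximation in space $O(\eps^{-2}\log n)$;
\item every streaming $(\alpha_\cF+\eps)$-approximation for $\mcsp(\cF)$ uses space $\Omega(\sqrt n)$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
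\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\cG$ & $\{\TR\}$ & $\{\OR\}$ & $\{\TR,\OR\}$ & $\{\XOR\}$ & $\{\AND\}$\\ \hline
$\alpha_\cG$ & $1$ & $3/4$ & $\sqrt2/2$ & $1/2$ & $4/9$\\ \hline
\end{tabular}
\caption{The five basic ratios.}
\label{tab:ratios}
\end{table}

The same proof gives the second theorem of that paper.

\begin{theorem}[\cite{CGV20}]\label{thm:sat}
For every $\eps>0$, \textsf{Max-SAT} has a streaming $(\sqrt2/2-\eps)$-approximation in space $O(\eps^{-2}\log n)$. For every $k\ge2$, a streaming $(\sqrt2/2+\eps)$-approximation for \mksat{} uses space $\Omega(\sqrt n)$.
\end{theorem}

\paragraph{Discussion.}
Our contribution is the proof, not the statements. As a by-product we get the explicit space bound $\Omega(\eps\sqrt n)$, where the reductions of~\cite{CGV20} for $\{\AND\}$ and $\{\TR,\OR\}$ give $\Omega(\eps^6\sqrt n)$. Two features of~\cite{CGV20} that go beyond Theorem~\ref{thm:main} are not recovered. Our algorithm is not a linear sketch, and we do not obtain the $\Omega(n)$ bounds for $\{\XOR\}$ and $\{\OR\}$ that come from~\cite{KK19}.

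\subsection{Related Work}

\paragraph{Algorithms.}
Guruswami, Velingker, and Velusamy~\cite{GVV17} introduced the total bias of an instance and estimated it with an $\ell_1$-sketch. The analysis in~\cite{CGV20} perturbs the majority assignment by an amount that depends on the instance. Boyland et al.~\cite{BHPSV22} gave the simplest analysis we know for $\{\AND\}$, showing that a fixed perturbation suffices. Our affine proxies extend their idea to all the cases, and are close in spirit to the separating hyperplanes of~\cite{CGSV21}. Our replacement for the sketch is an instance of the telescoping estimator of Alon, Matias, and Szegedy~\cite{AMS99}.

\paragraph{Lower bounds.}
The $\Omega(\sqrt n)$ proofs in~\cite{KKS15,CGV20,CGSV21,SSSV23} cut the stream into blocks of $\Theta(n)$ constraints and reduce, by a hybrid argument, to a relative of Boolean Hidden Matching~\cite{GKKRW07}. The communication bound is then proved by applying hypercontractivity across the Fourier levels and counting structures in a random matching or sparse random graph. Our hard instances are essentially those of~\cite{CGV20}, but we analyze them differently.

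Bounding a streaming distinguisher by the chain rule for relative entropy is an idea we take from Jaeger and Tessaro~\cite{JT19}, who used it in cryptography. Memory-bounded tests for streams of sparse parities were studied in~\cite{DTZ20,GKR20}. He~\cite{He26} recently combined the chain rule with degree-two hypercontractivity to prove a query lower bound for \mcut{}. The other ingredient we use, Lemma~\ref{lem:level2}, is a form of the classical level-2 inequality (see~\cite[Chapter~9]{OD14}); we include a standard Gaussian proof. We are not aware of an earlier proof of Theorem~\ref{thm:main} along these lines.

\subsection{Techniques}

\paragraph{Streaming algorithms.}
For each constraint $C$ we write down an affine function that lies above $\alpha C$ and below a noisy version of $C$. The maximum of the sum of these functions is then an $\alpha$-approximation. Since the value is at least a quarter of the number $m$ of constraints, an estimate of this maximum with additive error proportional to $\eps m$ is enough. Sampling provides one.

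\paragraph{Hardness results.}
We hide a random $x\in\{\pm1\}^n$ and stream $O(n/\eps^2)$ products $x_ix_j$, either all correct or all negated. Given $s$ bits about $x$, a random product has bias $O(s/n)$. A hybrid argument over single samples would add up these biases and prove nothing. Relative entropy adds up their \emph{squares}, for a total of $O(s^2/(\eps^2n))$. This is small until $s$ is of order $\eps\sqrt n$, so there is no need to group samples into blocks.

\subsection{Structure}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} gives the algorithm and Section~\ref{sec:lb} the lower bound. Sections~\ref{sec:main} and~\ref{sec:sat} deduce Theorems~\ref{thm:main} and~\ref{thm:sat}.

\section{Preliminaries}\label{sec:prelim}

Assignments are vectors $\sigma\in\{\pm1\}^n$, with $+1$ meaning true, so the literals are $\pm\sigma_i$. A constraint is a function $C\colon\{\pm1\}^n\to\{0,1\}$, and $\val_\Psi(\sigma)=\sum_{C\in\Psi}C(\sigma)$. As in~\cite{CGV20}, constraints may repeat and streams have length $\mathrm{poly}(n)$. An algorithm with space $s$ has at most $2^s$ memory states. In the lower bound it may also use a free random string.

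We write $\|X-Y\|_{tvd}$ for the total variation distance between the laws of two finitely supported random variables, and $D(X\|Y)=\sum_z\Pr[X=z]\ln\frac{\Pr[X=z]}{\Pr[Y=z]}$ for their relative entropy. Besides Jensen's and Chebyshev's inequalities, we use the following standard facts (see~\cite{CT06,Hoe63}).
\begin{itemize}
\item (Data processing) $D(f(X)\|f(Y))\le D(X\|Y)$ for every function $f$.
\item (Chain rule) If $Y$ and $Y'$ are independent, then
\[
D\big((X,X')\,\|\,(Y,Y')\big)=D(X\|Y)+\E_{z\sim X}D\big((X'\mid X=z)\,\|\,Y'\big).
\]
\item (Pinsker) $\|X-Y\|_{tvd}\le\sqrt{D(X\|Y)/2}$.
\item (Hoeffding) A sum of at most $N$ independent random variables, each confined to an interval of length $1$, exceeds its mean by $a>0$ or more with probability at most $\exp(-2a^2/N)$.
\end{itemize}

\section{Streaming Algorithms}\label{sec:alg}

For a constraint $C$ and $p\in[0,1]$, let $C^p(\sigma)=\E[C(\tilde\sigma)]$, where $\tilde\sigma$ independently keeps each coordinate of $\sigma$ with probability $p$ and flips it otherwise.

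\begin{definition}[Proxy]
An \emph{$(\alpha,p)$-proxy} for $C$ is an affine function $\ell$ of the variables of $C$ such that
\[
\alpha\, C(\sigma)\le\ell(\sigma)\le C^p(\sigma)\qquad\text{for all }\sigma\in\{\pm1\}^n .
\]
\end{definition}

A proxy automatically takes values in $[0,1]$. Call an affine function $\{\pm1\}^n\to[0,1]$ \emph{small} if it involves at most three variables and its coefficients come from a fixed finite set. The algorithm rests on two lemmas, proved in Sections~\ref{sec:proxy} and~\ref{sec:estimate}.

\begin{lemma}\label{lem:proxy}
For each $\cF$ there is a $p$ such that every constraint with type in $\cF$ has a small $(\alpha_\cF,p)$-proxy.
\end{lemma}

\begin{lemma}\label{lem:estimate}
Let $\delta\in(0,1)$. Given a stream of small affine functions $\ell_1,\dots,\ell_m$, one can estimate $\max_\sigma\sum_t\ell_t(\sigma)$ to within $\delta m$, with probability at least $3/4$, in one pass and space $O(\delta^{-2}\log n)$.
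\end{lemma}

\begin{theorem}\label{thm:alg}
Fix $\alpha$ and $p$, and a family of constraints, each of which is a clause or has at most two variables. If all of them have small $(\alpha,p)$-proxies, then for every $\eps\in(0,1)$ instances over this family have a streaming $(\alpha-\eps)$-approximation in space $O(\eps^{-2}\log n)$.
\end{theorem}

\begin{proof}
Ignore constraints that are identically $0$, and let $C_1,\dots,C_m$ be the others. A uniformly random assignment shows that $\val_\Psi\ge m/4$. Let $\ell_t$ be the proxy for $C_t$, and let $\Lambda=\max_\sigma\sum_t\ell_t(\sigma)$. For every $\sigma$,
\[
\alpha\,\val_\Psi(\sigma)\le\sum_t\ell_t(\sigma)\le\E[\val_\Psi(\tilde\sigma)]\le\val_\Psi ,
\]
so $\alpha\,\val_\Psi\le\Lambda\le\val_\Psi$. Estimate $\Lambda$ by Lemma~\ref{lem:estimate} with $\delta=\eps/8$, and output the estimate minus $\delta m$. With probability at least $3/4$ the output is at most $\Lambda\le\val_\Psi$ and at least $\Lambda-\eps m/4\ge(\alpha-\eps)\val_\Psi$.
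\end{proof}

\subsection{Proof of Lemma~\ref{lem:proxy}}\label{sec:proxy}

If $C$ has type $\TR$, then $C^p$ is affine and $C^p\ge pC$. So $C^p$ is itself a proxy whenever $p\ge\alpha$, which holds in each case below that allows this type. For a constraint on literals $u,v$, let $h=1+(u+v)/2$ be the number of true literals. This is an affine function of $\sigma$.
\begin{itemize}
\item $\cF=\{\TR\}$. Take $p=\alpha=1$.
\item $\cF=\{\OR\}$. Take $p=1/2$ and $\ell=C^p=3/4=\alpha$.
\item $\XOR\in\cF$ and $\AND\notin\cF$. Take $p=\alpha=1/2$, and $\ell=1/2$ for the types $\OR$ and $\XOR$.
\item $\cF=\{\TR,\OR\}$. Take $p=\alpha=\sqrt2/2$, and $\ell=\frac12+(p-\frac12)h$ for $u\vee v$. The left table below verifies the inequalities, using $p^2=1/2$ and $1/2\le p\le3/4$.
\item $\AND\in\cF$. Take $p=2/3$ and $\alpha=4/9$, and $\ell=2h/9$ for $u\wedge v$, as verified in the right table. A constraint of type $\OR$ or $\XOR$ is a sum of $\AND$ constraints, one for each satisfying assignment of its two variables. The sum of their proxies is a proxy for it.
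\end{itemize}
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
u\vee v & h=0 & h=1 & h=2\\ \hline
\alpha C & 0 & p & p\\
\ell & \frac12 & p & 2p-\frac12\\
C^p & \frac12 & \frac32-p & 2p-\frac12
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
u\wedge v & h=0 & h=1 & h=2\\ \hline
\alpha C & 0 & 0 & \frac49\\
\ell & 0 & \frac29 & \frac49\\
C^p & \frac19 & \frac29 & \frac49
\end{array}
\]
Only finitely many coefficients occur, so all these proxies are small. \qed

\subsection{Proof of Lemma~\ref{lem:estimate}}\label{sec:estimate}

Let $\Lambda_t=\max_\sigma\sum_{r\ge t}\ell_r(\sigma)$, with $\Lambda_{m+1}=0$, and let $Z_t=\Lambda_t-\Lambda_{t+1}$. The $Z_t$ sum to the desired quantity $\Lambda_1$. Each lies in $[0,1]$, because $0\le\ell_t\le1$.

Write $\ell_t(\sigma)=a_{t,0}+\sum_{i\ge1}a_{t,i}\sigma_i$ and $b_{t,i}=\sum_{r>t}a_{r,i}$. The maximum of an affine function over $\{\pm1\}^n$ is its constant term plus the absolute values of its other coefficients. Hence
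\[
Z_t=a_{t,0}+\sum_{i\ge1:\ a_{t,i}\ne0}\big(|a_{t,i}+b_{t,i}|-|b_{t,i}|\big).
\]
So $Z_t$ is determined by $\ell_t$ and at most three sums over the rest of the stream. Each sum is stored exactly in $O(\log n)$ bits, by counting how often each possible coefficient occurs.

We can therefore compute $Z_t$ for a uniformly random $t$ by reservoir sampling: when $\ell_r$ arrives, with probability $1/r$ store it in place of the current function and reset the counters; otherwise update the counters. The result has mean $\Lambda_1/m$ and variance at most $1/4$. By Chebyshev's inequality, the average of $\lceil\delta^{-2}\rceil$ independent copies is within $\delta$ of $\Lambda_1/m$ with probability at least $3/4$. Output $m$ times this average. \qed

\section{Space Lower Bounds}\label{sec:lb}

We first show that a small memory cannot tell a stream of products from a stream of negated products. We then turn these streams into instances. The two supporting lemmas are proved in Sections~\ref{sec:level2} and~\ref{sec:gap}.

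\subsection{Streams of products}

Let $n\ge2$. A \emph{random pair} is a uniformly random ordered pair of distinct elements of $\{1,\dots,n\}$. Fix a sign $\theta\in\{\pm1\}$. Draw $x\in\{\pm1\}^n$ uniformly, draw $m$ independent random pairs $(i_t,j_t)$, and form the samples
\[
e_t=(i_t,j_t,w_t),\qquad w_t=\theta\,x_{i_t}x_{j_t}.
\]
An \emph{$s$-bit observer} has at most $2^s$ states. Its initial state $S_0$ is an arbitrary randomized function of $x$, chosen without access to $\theta$ or the pairs. Its later states are $S_t=F_t(S_{t-1},e_t)$ for fixed functions $F_t$. We write $S_m^+$ and $S_m^-$ for the final state when $\theta=+1$ and $\theta=-1$.

\begin{lemma}[Level-2 inequality]\label{lem:level2}
Let $x$ be uniform in $\{\pm1\}^n$, and let $S$ be a jointly distributed random variable with at most $2^s$ values. Then
\[
\sum_{i\ne j}\E\Big[\E[x_ix_j\mid S]^2\Big]\le40(s+1)^2 .
\]
\end{lemma}

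\begin{theorem}\label{thm:products}
Every $s$-bit observer satisfies $\|S_m^+-S_m^-\|_{tvd}\le9(s+1)\sqrt{\dfrac{m}{n(n-1)}}$.
\end{theorem}

\begin{proof}
We compare both runs with a run on noise. Let $R_0=S_0$ and $R_t=F_t(R_{t-1},U_t)$, where $U_t$ consists of a fresh random pair and a fresh uniform sign. Fix $\theta$ and put $D_t=D(S_t\|R_t)$, so that $D_0=0$. Since $U_t$ is independent of $R_{t-1}$, data processing and the chain rule give
\begin{equation}\label{eq:chain}
D_t\le D\big((S_{t-1},e_t)\,\|\,(R_{t-1},U_t)\big)=D_{t-1}+\E_{z\sim S_{t-1}}D\big((e_t\mid S_{t-1}=z)\,\|\,U_t\big).
\end{equation}
The pair $(i_t,j_t)$ is independent of $(x,S_{t-1})$. So given $S_{t-1}=z$ it is still a random pair, and if it equals $(i,j)$, then $w_t$ has mean $\theta\E[x_ix_j\mid S_{t-1}=z]$. Using $\ln(1+a)\le a$, the relative entropy of a sign with mean $a$ from a uniform sign is
\[
\tfrac{1+a}2\ln(1+a)+\tfrac{1-a}2\ln(1-a)\le\tfrac{1+a}2a-\tfrac{1-a}2a=a^2 .
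\]
Together with Lemma~\ref{lem:level2}, this bounds the last term of~\eqref{eq:chain} by
\[
\frac1{n(n-1)}\sum_{i\ne j}\E\Big[\E[x_ix_j\mid S_{t-1}]^2\Big]\le\frac{40(s+1)^2}{n(n-1)} .
\]
Summing over $t$ and applying Pinsker's inequality, $\|S_m-R_m\|_{tvd}\le(s+1)\sqrt{20m/(n(n-1))}$. The law of $R_m$ does not depend on $\theta$, and $2\sqrt{20}<9$, so the triangle inequality finishes the proof.
\end{proof}

\subsection{From products to constraints}

Fix one of the four sets $\cG$ in Table~\ref{tab:gadgets}. Let $y_i=x_i\sigma_i$ denote the literal on the $i$th variable that is true under $x$. The instance $\Psi_\theta$ is streamed in two parts.
\begin{enumerate}
\item The \emph{prefix} consists of $\lfloor\lambda m\rfloor$ constraints of the form shown in the table, each on a fresh random pair $(i,j)$.
\item Then each sample $e_t=(i,j,w)$ contributes the \emph{gadget} on the literals $u=\sigma_i$ and $v=w\sigma_j$.
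\end{enumerate}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\cG$ & Gadget & $c$ & Prefix & $\lambda$ & $\gamma=\lambda+c+\frac12$ & $\alpha_\cG\gamma$\\ \hline
$\{\XOR\}$ & $u\oplus\neg v$ & $1/2$ & none & $0$ & $1$ & $1/2$\\
$\{\OR\}$ & $u\vee\neg v,\ \ \neg u\vee v$ & $3/2$ & none & $0$ & $2$ & $3/2$\\
$\{\TR,\OR\}$ & $u\vee\neg v,\ \ \neg u\vee v$ & $3/2$ & $y_i$ & $2\sqrt2-2$ & $2\sqrt2$ & $2$\\
$\{\AND\}$ & $u\wedge v,\ \ \neg u\wedge\neg v$ & $1/2$ & $y_i\wedge y_j$ & $1/2$ & $3/2$ & $2/3$\\ \hline
\end{tabular}
\caption{The hard instances.}
\label{tab:gadgets}
\end{table}

In every row, the number of satisfied constraints in the gadget is
\begin{equation}\label{eq:gadget}
c+\tfrac12uv=c+\tfrac12\theta\,y_iy_j .
\end{equation}

\begin{lemma}[Gap]\label{lem:gap}
Let $\eps\in(0,1)$ and $m=\lceil4n/\eps^2\rceil$. Then $\val_{\Psi_{+1}}\ge\gamma m-1$ always, and with probability at least $1-(2/e)^n$,
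\[
\val_{\Psi_{-1}}\le\Big(\alpha_\cG\gamma+\frac\eps2+\frac1n\Big)m .
\]
\end{lemma}

\begin{corollary}\label{cor:lb}
Let $\cG$ be as in Table~\ref{tab:gadgets}, let $0<\eps\le1-\alpha_\cG$, and let $n\ge4/\eps$. A streaming $(\alpha_\cG+\eps)$-approximation for $\mcsp(\cG)$ with space $s$ has $s+1\ge\eps\sqrt{n-1}/61$.
\end{corollary}

\begin{proof}
Take $m=\lceil4n/\eps^2\rceil$ and the threshold $\tau=(\alpha_\cG\gamma+3\eps/4)m$. On $\Psi_{+1}$, with probability at least $3/4$ the output is at least
\[
(\alpha_\cG+\eps)(\gamma m-1)\ge\alpha_\cG\gamma m+\eps m-1>\tau .
\]
On $\Psi_{-1}$, since $1/n\le\eps/4$, the output exceeds $\tau$ with probability at most $1/4+(2/e)^n$. This is at most $5/12$, as $n\ge4/\eps>7$. By averaging, we can fix the coins of the algorithm so that the two probabilities of exceeding $\tau$ still differ by at least $1/3$.

The algorithm is now an $s$-bit observer: $S_0$ is its state after the prefix, and $F_t$ feeds it the gadget of $e_t$. Since $m\le5n/\eps^2$, Theorem~\ref{thm:products} gives $1/3\le9\sqrt5\,(s+1)/(\eps\sqrt{n-1})$. Finally, $27\sqrt5<61$.
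\end{proof}

\subsection{Proof of Lemma~\ref{lem:level2}}\label{sec:level2}

Fix a value $z$ with $q_z=\Pr[S=z]>0$. Let $M$ be the symmetric matrix with zero diagonal and $M_{ij}=\E[x_ix_j\mid S=z]$ for $i\ne j$. We claim that its Frobenius norm satisfies
\begin{equation}\label{eq:frob}
\|M\|_F\le2\pi\ln(e/q_z).
\end{equation}
Assume $M\ne0$, and put $A=M/(4\|M\|_F)$. Let $g_i=x_i|\xi_i|$, where the $\xi_i$ are independent standard Gaussians, independent of $(x,S)$. Then $g$ is a standard Gaussian vector.

The eigenvalues $a_k$ of $A$ satisfy $\sum a_k=0$ and $\sum a_k^2=1/16$, so $|a_k|\le1/4$. Diagonalizing $A$, and using $-\ln(1-r)\le r+r^2$ for $|r|\le1/2$, we get
\[
\E\big[e^{g^\top Ag}\big]=\prod_k(1-2a_k)^{-1/2}\le\exp\Big(\sum_k(a_k+2a_k^2)\Big)\le e .
\]
On the other hand, $\E|\xi_i|=\sqrt{2/\pi}$ gives $\E[g_ig_j\mid S=z]=\frac2\pi M_{ij}$ for $i\ne j$. By Jensen's inequality,
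\[
\frac{\|M\|_F}{2\pi}=\E\big[g^\top Ag\mid S=z\big]\le\ln\E\big[e^{g^\top Ag}\mid S=z\big]\le\ln\frac e{q_z},
\]
which is~\eqref{eq:frob}.

Now square~\eqref{eq:frob} and average over $z$. The function $\ln^2$ is concave and increasing on $[e,\infty)$, and $\E[1/q_S]\le2^s$. So the sum in the lemma is at most $4\pi^2\ln^2(e2^s)\le40(s+1)^2$. \qed

\subsection{Proof of Lemma~\ref{lem:gap}}\label{sec:gap}

For $\theta=+1$, take $\sigma=x$, so that every $y_i$ is $1$. This satisfies the whole prefix and, by~\eqref{eq:gadget}, $c+\frac12$ constraints of each gadget. The total is at least $\gamma m-1$.

For $\theta=-1$, fix $x$ and $\sigma$, and let $\mu=\frac1n\sum_iy_i$. For a random pair $(i,j)$ we have $\E y_i=\E y_j=\mu$ and
\[
\E[y_iy_j]=\frac{n\mu^2-1}{n-1}\in\Big[\mu^2-\frac2n,\ \mu^2\Big].
\]
So a gadget contributes at most $c-\mu^2/2+1/n$ in expectation. A prefix constraint $y_i$ contributes $(1+\mu)/2$, and a prefix constraint $y_i\wedge y_j=(1+y_i)(1+y_j)/4$ contributes at most $(1+\mu)^2/4$. Hence $\E[\val_{\Psi_{-1}}(\sigma)]\le(\varphi(\mu)+1/n)m$, where
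\begin{align*}
\{\XOR\},\ \{\OR\}:\quad&\varphi(\mu)=c-\tfrac12\mu^2,\\
\{\TR,\OR\}:\quad&\varphi(\mu)=(\sqrt2-1)(1+\mu)+\tfrac32-\tfrac12\mu^2=2-\tfrac12\big(\mu-\sqrt2+1\big)^2,\\
\{\AND\}:\quad&\varphi(\mu)=\tfrac18(1+\mu)^2+\tfrac12-\tfrac12\mu^2=\tfrac23-\tfrac38\big(\mu-\tfrac13\big)^2 .
\end{align*}
In each case $\varphi(\mu)\le\alpha_\cG\gamma$.

The quantity $\val_{\Psi_{-1}}(\sigma)$ is a sum of at most $2m$ independent terms, one per prefix constraint or gadget, each confined to an interval of length $1$. By Hoeffding's inequality, it exceeds its mean by $\eps m/2$ with probability at most $\exp(-\eps^2m/4)\le e^{-n}$. A union bound over the $2^n$ assignments completes the proof. \qed

\begin{remark}
As in~\cite{CGV20}, the bound $4/9$ also holds for \mdcut{}, where negations are not available. In the $\{\AND\}$ instance, make the $2n$ literals into vertices, and replace each constraint $u\wedge v$ by the arcs $u\to\neg v$ and $v\to\neg u$. For $\theta=+1$, at least $3m-2$ arcs leave the set $\{y_1,\dots,y_n\}$. For $\theta=-1$, a gadget becomes the four arcs $y_i\rightleftarrows y_j$ and $\neg y_i\rightleftarrows\neg y_j$. Consider a vertex set containing a fraction $a$ of the $y_i$ and a fraction $1-b$ of the $\neg y_i$. The expected number of arcs leaving it is at most
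\[
\big(ab+2a(1-a)+2b(1-b)+O(1/n)\big)m\le\big(\tfrac43+O(1/n)\big)m,
\]
because $ab\le(a^2+b^2)/2$ and $2a-\frac32a^2\le\frac23$. The independent terms now lie in $[0,2]$, so a deviation of $2\eps m$ has probability at most $e^{-4n}$, and we can take a union bound over the $4^n$ sets. For large $n$, the proof of Corollary~\ref{cor:lb} then applies with the threshold $(\frac43+\frac52\eps)m$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Part~1 follows from Lemma~\ref{lem:proxy} and Theorem~\ref{thm:alg}; for $\eps\ge1$, output $0$.

For part~2, no algorithm exists at all if $\alpha_\cF+\eps>1$. Otherwise $\alpha_\cF<1$, so $\alpha_\cF=\alpha_\cG$ for some $\cG\subseteq\cF$ in Table~\ref{tab:gadgets}. An algorithm for $\mcsp(\cF)$ is also one for $\mcsp(\cG)$, and Corollary~\ref{cor:lb} applies. \qed

\section{The ratio for \texorpdfstring{\mksat{}}{Max-kSAT}}\label{sec:sat}

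\begin{proof}[Proof of Theorem~\ref{thm:sat}]
The lower bound is the case $\cG=\{\TR,\OR\}$ of Corollary~\ref{cor:lb}. For the algorithm, by Theorem~\ref{thm:alg} it suffices to give every clause a small $(p,p)$-proxy with $p=\sqrt2/2$. Section~\ref{sec:proxy} does this for tautologies and for clauses on at most two variables. A clause on $k\ge3$ distinct variables with $h$ true literals has
\[
C^p=1-p^{k-h}(1-p)^h .
\]
If $k\ge4$, then $C^p\ge1-p^4=3/4\ge p$, so $\ell=3/4$ is a proxy. If $k=3$, take $\ell=0.64+0.08h$. For $h=0,1,2,3$ its values are $0.64$, $0.72$, $0.80$, $0.88$. The last three exceed $p$, and the corresponding values of $C^p$ exceed $0.64$, $0.85$, $0.93$, $0.97$.
\end{proof}

\section*{Open Questions}
Does the linear-space lower bound for \mcut{}~\cite{KK19} have a comparably short proof? The argument above charges every sample the largest amount that $s$ bits about $x$ could reveal, and this is why it stops at $\sqrt n$. It would also be interesting to know the right dependence on $\eps$ in Corollary~\ref{cor:lb} for $\cG=\{\AND\}$.

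\end{document}
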